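\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Hm}{\mathcal H}
\newcommand{\SU}{{\rm SU}(2)}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[The degree of a factorization]{Loops in SU(2), Riemann Surfaces,\\ and the Degree of a Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E67; 47A68; 47B35}

\begin{abstract}
Basor and Pickrell showed that an $\SU$ valued multiloop on the boundary of a Riemann surface defines a semistable bundle on the double if it has a root subgroup factorization, and they asked which multiloops have one. We give a necessary and sufficient condition. Except on the disk it fails generically, even if common zeros are allowed. The remedy is to let the diagonal factor wind. On a surface of genus $p$ with $m$ boundary circles every smooth multiloop then factors, with total winding number at most $2p+2m-2$. This bound is optimal for all $p$ and $m$, and a generic multiloop needs at least $2p+m-1$. We extend the factorization of spin Toeplitz determinants to generic multiloops. We also prove the conjecture that every holomorphic bundle on the double with semisimple structure group has a unitary transition function.
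\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $\Sigma$ of genus $p$, bounded by $m\ge1$ circles $S_1,\dots,S_m$ with union $S$. Gluing $\Sigma$ to its mirror image $\Sigma^*$ produces the double $\hS$, a closed surface of genus
\[ h=2p+m-1. \]
The classical case is the disk, where $h=0$. We pick an interior point $(0)$ of $\Sigma$, with mirror image $(\infty)$. Let $\A$ be the algebra of smooth functions on $\Sigma$ which are holomorphic in the interior. For $f\in\A$, the function $\bar f$ on $S$ extends holomorphically to $\Sigma^*$.

By a \emph{factorization} of a multiloop $g\in C^\infty(S,\SU)$ we mean an identity
\begin{equation}\label{fact}
g=k_1^*\mat{\lambda}{0}{0}{\lambda^{-1}}k_2,\qquad k_1=\mat{a}{b}{-\bar b}{\bar a},\qquad k_2=\mat{\bar d}{-\bar c}{c}{d},
\end{equation}
where all three factors are smooth and $\SU$ valued, and $a,b,c,d\in\A$. Its \emph{degree} is the total winding number $\deg\lambda=\sum_j\deg_j\lambda$, where $\deg_j$ is the winding number on $S_j$. It is \emph{strict} if
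\[ a((0))>0,\qquad c((0))=0,\qquad d((0))>0, \]
and neither of the pairs $(a,b)$, $(c,d)$ has a common zero in $\Sigma$. These are conditions (I.1) and (II.1) of \cite{BP}. The root subgroup factorizations of that paper are the strict factorizations with $\lambda=e^\chi$ and $\chi$ smooth. They have degree zero.

In the classical case a generic loop has exactly one root subgroup factorization \cite{P}. For general $\Sigma$, Basor and Pickrell proved that such a factorization forces the bundle $E(g)$ on $\hS$ with transition function $g$ to be semistable \cite[Theorem~1.3]{BP}. They asked for a characterization of the multiloops which factor, and whether the factorization is unique. They also asked whether a generic $g$ factors with $\lambda=e^\chi$ once common zeros are permitted \cite[(1.2)]{BP}. Their later papers treat ${\rm SL}(2,\C)$ valued loops \cite{BP2} and rough loops on the circle \cite{BP3}. To our knowledge the three questions have remained open.

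Let $n(g)$ denote the least degree of a factorization of $g$. Our main result is the following.

\begin{Theorem}\label{main}\quad
\begin{enumerate}
\item[(a)] Every $g\in C^\infty(S,\SU)$ has a factorization of degree at most $2p+2m-2$ in which $c((0))=0$.
\item[(b)] For all $g$ in an open dense subset of $C^\infty(S,\SU)$, we have $n(g)\ge h$, and $g$ has a strict factorization of degree at most $2p+2m-2$.
\item[(c)] For all $p\ge0$ and $m\ge1$ there is a surface of this type on which $n(g)=2p+2m-2$ for a nonempty open set of $g$. If $m=1$ or $p=0$, every surface of the given type has this property.
\end{enumerate}
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}
\item[(a)] When $S$ is connected the two bounds meet. A generic multiloop has a strict factorization of degree exactly $2p$, and no factorization of smaller degree.
\item[(b)] If $h\ge1$, the multiloops with a factorization of degree zero are nowhere dense. So the question in \cite[(1.2)]{BP} has a negative answer, for smooth factors, on every surface other than the disk.
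\item[(c)] The closest scalar results concern proper holomorphic maps from $\Sigma$ to the disk. Ahlfors \cite{A} found one of degree at most $2p+m$. Gabard \cite{G} lowered this to $p+m$ by a topological argument, and Coppens \cite{Co} showed that $p+m$ is optimal for each topological type. See also \v Cerne \cite{Ce}. In the classical case $k_1$ and $k_2$ are essentially the thematic matrix functions of Peller and Young \cite{PY}.
\item[(d)] For an individual surface with $p\ge1$ and $m\ge2$ we do not determine $\max_g n(g)$. Our proofs place it between $\max(h,2m-2)$ and $2p+2m-2$. We make no uniqueness claim in positive degree.
\end{enumerate}
\end{Remark}

We next describe all strict factorizations of a given $g$. Since $g$ is unitary, $E(g)$ has a Hermitian metric along $S$. For a line subbundle $L$, this metric extends uniquely to a flat metric on $L|_\Sigma$, and also to one on $L|_{\Sigma^*}$. (This is the rank one case of the boundary value problem in \cite{D}.) We call the holonomies of these two flat metrics the \emph{holonomies of $L$}.

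\begin{Theorem}\label{char}
Suppose that $g\in C^\infty(S,\SU)$.
\begin{enumerate}
\item[(a)] A factorization of $g$ determines a line subbundle $L\subset E(g)$ of degree $z_1+z_2-\deg\lambda$. Here $z_1$ and $z_2$ count, with multiplicity, the common zeros of $(a,b)$ and of $(c,d)$.
\item[(b)] This assignment is a bijection from the strict factorizations onto the line subbundles $L$ with $L_{(0)}=\C e_1$, $L_{(\infty)}\ne\C e_2$, and both holonomies trivial.
\item[(c)] If $g$ has a factorization of degree zero, then $E(g)$ is not stable, and it is semistable if and only if $z_1=z_2=0$. There is at most one strict factorization of degree $\le0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}
\item[(a)] Thus $g$ has a root subgroup factorization if and only if there is a subbundle as in (b) for which the resulting $\lambda$ has all winding numbers zero. For connected $S$ the last condition is simply $\deg L=0$.
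\item[(b)] Part (c) corrects \cite[Section~4.2]{BP}, where semistability is asserted in the presence of common zeros. In that situation the diagonal entry $a_1^*a_2$ used there has negative winding number, so it defines a subbundle of positive degree.
\end{enumerate}
\end{Remark}

\subsection{Spin Toeplitz operators}
Choose a spin structure as in \cite[Section~1.1]{BP}. The $L^2$ spinors on $S$ split orthogonally as $H_+\oplus H_-$, where the summands are the closures of the holomorphic spinors on $\Sigma$ and on $\Sigma^*$. Write $\dot A(f)$ for the compression of a scalar function $f$ to $H_+$, and $A(g)$ for the compression of a matrix function $g$ to $H_+\otimes\C^2$. For a strict factorization, \cite[Theorem~1.1]{BP} provides $X_1,X_2\in C^\infty(S)$ with
\begin{equation}\label{tri}
k_1\in\mat{1}{0}{X_1}{1}{\rm SL}(2,\A),\qquad k_2\in\mat{1}{X_2}{0}{1}{\rm SL}(2,\A).
\end{equation}

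\begin{Theorem}\label{det}
Suppose that $g$ has a strict factorization. Let $\mathcal R$ be the compression of multiplication by $\lambda X_2+\bar\lambda\bar X_1$ to the finite dimensional space $\ker\dot A(\lambda^{-1})$. Then
\[
\det\big(A(g)A(g^{-1})\big)=\det\big(A(k_1)A(k_1^{-1})\big)\,\det\big(\dot A(\lambda^{-1})\dot A(\lambda)\big)^2\,|\det\mathcal R|^2\,\det\big(A(k_2)A(k_2^{-1})\big).
\]
If $\deg\lambda\ge h$, then the second factor is positive and $\mathcal R$ is a square matrix of size $\deg\lambda$.
\end{Theorem}

For $\lambda=e^\chi$ this reduces to \cite[Theorem~1.5]{BP}. By Theorem~\ref{main}, that result covers a nowhere dense set of multiloops when $h\ge1$, whereas Theorem~\ref{det} covers an open dense set.

\subsection{Unitary transition functions}
The following was conjectured, for simply connected $K$, in \cite[Appendix~A.4]{BP}. It is shown there that the statement fails for the circle group.

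\begin{Theorem}\label{LK}
Suppose that $K$ is a compact connected semisimple Lie group with complexification $G$. Every $g\in C^\infty(S,G)$ can be written as $g=g_-kg_+$, where $k\in C^\infty(S,K)$, and $g_+\colon\Sigma\to G$ and $g_-\colon\Sigma^*\to G$ are smooth and holomorphic in the interior. If $g$ is real analytic, the factors can be taken real analytic. In particular every holomorphic $G$ bundle on $\hS$ has a $K$ valued transition function.
\end{Theorem}

\subsection{Plan of the paper}
Section~\ref{s2} restates factorization as a linear Riemann--Hilbert problem with a period condition, and proves a compactness lemma. Theorem~\ref{char} is proved in Section~\ref{s3}. In Section~\ref{s4} we prove the three parts of Theorem~\ref{main}. Part (a) is a degree argument in the spirit of \cite{G}, part (b) uses the transversality method of \cite{MS}, and part (c) uses rapidly oscillating loops. Sections~\ref{s5} and~\ref{s6} contain the proofs of Theorems~\ref{det} and~\ref{LK}.

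\section{Transition functions and periods}\label{s2}

\subsection{Transition functions}
We identify a collar of each $S_j$ with an annulus $r_0<|\zeta|\le1$. For $\gamma\in C^\infty(S,{\rm GL}(r,\C))$, a section of $E(\gamma)$ is a pair $(v_+,v_-)$, holomorphic on the two sides of $S$ and smooth up to $S$, with $\gamma v_+=v_-$. Birkhoff factorization on each circle shows that $E(\gamma)$ is a holomorphic bundle whose local frames are smooth up to $S$ from both sides (see \cite{CG}, \cite[Chapter~8]{PS} and \cite{T}). We use the following standard facts. A \emph{unit} is an invertible element of $\A$.
\begin{enumerate}
\item[(E1)] $\deg E(\gamma)=-\deg\det\gamma$. Line bundles $E(\mu)$ and $E(\mu')$ are isomorphic if and only if $\mu f=\mu'\bar f'$ for some units $f,f'$. Since the Jacobian is compact, all line bundles of a given degree are represented by a compact subset of $C^\infty(S,\C^*)$.
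\item[(E2)] Complete $\A^r\oplus\bar\A^r$ in $L^2(S)$ or in $W^{1,2}(S)$. Then $(v_+,v_-)\mapsto\gamma v_+-v_-$ is a Fredholm operator to $L^2$ or $W^{1,2}$. Its kernel is $H^0(E(\gamma))$, so it consists of smooth functions. Its cokernel is $H^1(E(\gamma))$, and its index is $\deg E(\gamma)+r(1-h)$.
\end{enumerate}

Let $\vartheta$ be a cutoff function supported in the collars and equal to $1$ near $S$. Let $\bar\partial^{-1}$ be a continuous right inverse of $\bar\partial$ on $C^\infty(\Sigma)$. For $f$ holomorphic in the collars and smooth up to $S$, put $Qf=\vartheta f-\bar\partial^{-1}(f\bar\partial\vartheta)\in\A$. Then for fixed $r_0<r_1<r_2<1$,
\begin{equation}\label{cut}
\|Qf-\vartheta f\|_{C^1(\Sigma)}\le C\sup_{r_1\le|\zeta|\le r_2}|f|.
\end{equation}

\subsection{Periods}
Put $V=H^1(\Sigma,\R)\cong\R^h$ and $\Lambda=H^1(\Sigma,\Z)$. For real $\phi\in L^1(S)$, let $\Hm\phi$ be the harmonic extension, and set
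\[ \Pi\phi=\tfrac1{2\pi}[*d\Hm\phi]\in V. \]
Write $\Pi_j\phi$ for the value of this class on $S_j$. The map $\Pi$ annihilates constants, and its components are integrals against smooth densities. For a unit $f$, the class $\Pi\log|f|$ is that of $df/2\pi if$, and every element of $\Lambda$ arises in this way. A smooth $\phi$ has the form $\log|f|$ for a unit $f$ if and only if $\Pi\phi\in\Lambda$, and then $f$ is unique up to a constant phase.

Let $\omega_j$ be the harmonic measure of $S_j$. If $f\in\A$ has no zero on $S$, then Green's formula gives
\begin{equation}\label{wind}
\deg_jf=\Pi_j\log|f|+\sum_{f(x)=0}\omega_j(x).
\end{equation}
For $x\in\Sigma$, choose $q_x$ holomorphic in a neighborhood of $\Sigma$, with a simple zero at $x$ and no other zero in $\Sigma$. Locally $q_x$ can be chosen to depend smoothly on $x$. Hence
\[ \beta(x)=\Pi\log|q_x|\bmod\Lambda \]
is a well-defined continuous map $\Sigma\to V/\Lambda$. If $x\in S$, then $\Hm\log|q_x|=\log|q_x|$, so $\beta(x)=0$. In this case $q_x/\bar q_x$ is smooth on $S$. It has degree one, because $(1/q_x,1/\bar q_x)$ is a meromorphic section of $E(q_x/\bar q_x)$ with one pole and no zero.

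\subsection{Solutions and their limits}
Put $u=(d,-c)^\top$ and $w=(a,b)^\top$. Then \eqref{fact} says that $k_1gk_2^*$ has first column $\lambda e_1$. So a factorization is the same as a triple $(u,w,\lambda)$ with $u,w\in\A^2$ and
\begin{equation}\label{eq}
gu=\lambda\bar w,\qquad |u|=|w|=1\qquad\text{on }S.
\end{equation}
More generally, a \emph{solution} for $g$ is a triple $(u,w,\mu)$, with $u,w\in\A^2\setminus\{0\}$ and $\mu\in C^\infty(S,\C^*)$, such that $gu=\mu\bar w$. Its degree is $\deg\mu$, and its \emph{periods} are $\Pi\log|u|$ and $\Pi\log|w|$. The pair $(u,\bar w)$ is a section of $E(\mu^{-1}g)$. So it has finitely many zeros, each of finite order, including those on $S$. In particular $[u]\colon\Sigma\to\mathbb P^1$ is smooth.

\begin{Lemma}\label{norm}
Suppose that $\phi\in C^\infty(S,\R)$ and that both periods of a solution $(u,w,\mu)$ are congruent to $\Pi\phi$ modulo $\Lambda$. Then there is a solution $(u',w',\lambda)$ with $|u'|=|w'|=e^\phi$ on $S$ and $\deg\lambda\le\deg\mu$. Moreover $u'$ is the product of $u$ and a scalar function holomorphic in the interior.
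\end{Lemma}

\begin{proof}
If $u$ vanishes at $x\in S$, pass to $(u/q_x,w/q_x,\mu\bar q_x/q_x)$. This lowers the degree by one and preserves the periods modulo $\Lambda$. When no zeros on $S$ remain, divide $u$ and $w$ by units of modulus $e^{-\phi}|u|$ and $e^{-\phi}|w|$. Units have total winding number zero, so this does not change the degree.
\end{proof}

\begin{Lemma}\label{log}
Suppose that $(u,w,\mu)$ is a solution, and that $u_\nu\in\A^2$ tends to $u$ in $L^2(S)$. Then $\log|u_\nu|\to\log|u|$ in $L^1(S)$. The same holds for $w$.
\end{Lemma}

\begin{proof}
The positive parts converge in $L^1$. In the interior $u_\nu\to u$ and $\log|u_\nu|\le\Hm\log|u_\nu|$. Evaluating at a point where $u\ne0$ shows that the negative parts are bounded in $L^1$. Pass to a subsequence along which $u_\nu\to u$ almost everywhere and $\log^-|u_\nu|\,ds$ converges weakly as a measure. By Fatou's lemma the limit is $\log^-|u|\,ds+\sigma$ with $\sigma\ge0$. The inequality above gives
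\[ 0\le\Hm\sigma\le\Hm\log|u|-\log|u|. \]
The right-hand side does not change when $u$ is divided by $q_x$ with $x\in S$, so it tends to zero at $S$. Thus $\sigma=0$, and Scheff\'e's lemma completes the proof.
\end{proof}

\begin{Lemma}\label{compact}
Suppose that $u_\nu,w_\nu\in\A^2$ and $\lambda_\nu\in C^\infty(S,\T)$ satisfy
\[ \deg\lambda_\nu\le N,\qquad C^{-1}\le|u_\nu|\le C\ \text{ on }S,\qquad \sup_S|gu_\nu-\lambda_\nu\bar w_\nu|\to0. \]
Then there is a solution $(u,w,\mu)$ for $g$ of degree at most $N$ with the following properties. Along a subsequence, $[u_\nu]\to[u]$ almost everywhere on $S$, and $\Pi\log|u_\nu|$ and $\Pi\log|w_\nu|$ converge modulo $\Lambda$ to the periods of $(u,w,\mu)$.
\end{Lemma}

\begin{proof}
We first bound the degrees from below. Let $D$ be the $L^2$ operator in (E2) for $g$. A section $(f,\bar f')$ of $E(\lambda_\nu)$ gives a vector $v=(fu_\nu,\bar f'\bar w_\nu)$ with $Dv=f(gu_\nu-\lambda_\nu\bar w_\nu)$. These vectors form a space of dimension at least $1-h-\deg\lambda_\nu$, on which $\|Dv\|=o(1)\|v\|$. For large $\nu$ this dimension is at most $\dim\ker D$.

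We may therefore assume that $\deg\lambda_\nu$ is constant. By (E1), along a subsequence $\lambda_\nu f_\nu=\mu_\nu\bar f'_\nu$, where $f_\nu,f'_\nu$ are units, $\|f_\nu\|_{L^2}=1$, and $\mu_\nu\to\mu$ in $C^\infty(S,\C^*)$. The vectors $(f_\nu u_\nu,\bar f'_\nu\bar w_\nu)$ are bounded above and away from zero in $L^2$. Their images under the Fredholm operator $(v_+,v_-)\mapsto gv_+-\mu v_-$ tend to zero. So a subsequence converges, in $L^2$ and almost everywhere, to a nonzero element $(u,\bar w)$ of the kernel. The statement about periods follows from Lemma~\ref{log}, since units have periods in $\Lambda$.
\end{proof}

Call $(u,w,\lambda)$ a \emph{$\delta$-factorization} of $g$ if $u,w\in\A^2$, $\lambda\in C^\infty(S,\T)$, and both $\big||u|-1\big|$ and $|gu-\lambda\bar w|$ are at most $\delta$ on $S$. Lemma~\ref{compact}, followed by Lemma~\ref{norm} with $\phi=0$, gives the following.

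\begin{Corollary}\label{lsc}
If $n(g)>N$, then for some $\delta>0$ there is no $\delta$-factorization of $g$ of degree at most $N$. In particular $\{g: n(g)>N\}$ is open in the uniform topology.
\end{Corollary}

\section{Factorization and semistability}\label{s3}

\begin{proof}[Proof of Theorem \ref{char}]
A solution $(v,v',\mu)$ without zeros spans a line subbundle $L\cong E(\mu)$ of $E(g)$. Line bundles on $\Sigma$ and $\Sigma^*$ are trivial, so every line subbundle arises in this way, and $v,v'$ are unique up to units.

Given a factorization \eqref{eq}, write $u=qv$ and $w=q'v'$, where $q$ and $q'$ are products of $z_2$ and $z_1$ functions $q_x$, and $v,v'$ have no zeros. Then $\mu=\lambda\bar q'/q$. So $\deg L=-\deg\mu=z_1+z_2-\deg\lambda$, which proves (a).

For the flat metric on $L|_\Sigma$, the generator $v$ has norm $\exp\Hm\log|v|$. The holonomy is trivial exactly when there is a holomorphic generator of norm one, that is, when $\Pi\log|v|\in\Lambda$. This generator is then unique up to a constant phase. The same applies to $\Sigma^*$. So subbundles with trivial holonomies correspond to factorizations without common zeros, up to the phases of $u$ and $w$. The conditions on $L_{(0)}$ and $L_{(\infty)}$ say that $c((0))=0$ and $a((0))\ne0$. The inequalities $a((0))>0$ and $d((0))>0$ then fix the phases. This proves (b).

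In degree zero, $\deg L=z_1+z_2\ge0$, so $E(g)$ is not stable. It is unstable if $z_1+z_2>0$. Otherwise it is an extension of line bundles of degree zero, hence semistable. Finally let $L$ and $L'$ come from strict factorizations of degree $\le0$. The map $L\to E(g)/L'\cong(L')^{-1}$ is a section of a line bundle of degree $\le0$, and it vanishes at $(0)$. So it is zero, and $L=L'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Existence}
The linear problem has nontrivial solutions in degree $h$, but their dimension can jump. The following lemma lets us impose the period conditions in spite of this.

\begin{Lemma}\label{euler}
Suppose that $D_y$, $y\in\R^k$, is a norm continuous family of Fredholm operators of index one between complex Hilbert spaces. Let $\mathcal Q=\{(y,[v]): v\ne0,\ D_yv=0\}$. If $\Psi\colon\mathcal Q\to\R^k$ is continuous and $\Psi(y,[v])-y$ is bounded, then $\Psi$ has a zero.
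\end{Lemma}

\begin{proof}
Suppose that $|\Psi-y|\le r$, and let $B$ be the closed ball of radius $r+1$. Choose a subspace $Z$ of the target, of finite dimension $N$, which is transverse to the range of $D_y$ for all $y\in B$. The spaces $D_y^{-1}Z$ form a trivial bundle of rank $N+1$ over $B$. So we may assume that $D_y\colon\C^{N+1}\to\C^N$.

Extend $\Psi-y$ to a continuous map $\epsilon$ on $B\times\mathbb P^N$ with $|\epsilon|\le r$. Then $(y+\epsilon,D_y)$ is a section of $\R^k\oplus\mathcal O(1)^N$ over $B\times\mathbb P^N$. Deform it linearly to $(y,D^0)$, where $D^0$ is a coordinate projection. No zero appears on the boundary during the deformation, and $(y,D^0)$ has a single nondegenerate zero. So the relative Euler number is $\pm1$, and the original section vanishes somewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Let $\partial\colon V\to\R^m$ be evaluation on the circles $S_j$. Its image is the hyperplane $\sum y_j=0$. Put
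\[ W=\{(\alpha,\alpha')\in V^2:\partial\alpha+\partial\alpha'=0\}. \]
Choose a basis $\tau_i$ of the lattice $W\cap\Lambda^2$, and represent $\tau_i$ by a pair of units $(f_i,f_i')$. All winding numbers of $f_i/\bar f_i'$ vanish, so $f_i/\bar f'_i=e^{\chi_i}$ with $\chi_i$ smooth. Fix $\mu_0\in C^\infty(S,\C^*)$ of degree $h$, and for $t=\sum t_i\tau_i\in W$ put $\mu_t=\mu_0\exp\sum t_i\chi_i$. The map
\begin{equation}\label{shift}
(u,w,\mu_t)\mapsto(f_iu,f'_iw,\mu_{t+\tau_i})
\end{equation}
is a bijection between solutions, and it adds $\tau_i$ to the pair of periods.

Let $D_t(u,\bar w)=gu-\mu_t\bar w$, acting on those pairs in the $L^2$ completion for which the second entry of $u$ vanishes at $(0)$. By (E2) its index is $2h+2(1-h)-1=1$.

For $j<m$, choose a path $x_j\colon[0,1]\to\Sigma$ from $S_m$ to $S_j$. Then $\beta\circ x_j$ is a loop in $V/\Lambda$. Extend it periodically and lift it to $\beta_j\colon\R\to V$, so that $\beta_j(s+1)=\beta_j(s)+\ell_j$ with $\ell_j\in\Lambda$. By \eqref{wind}, $\partial\beta(x)\equiv-(\omega_1(x),\dots,\omega_m(x))$ modulo $\Z^m$. Hence $\partial\ell_j=e_m-e_j$, and
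\[ y=t+\Big(\sum_j s_j\ell_j,\,0\Big) \]
defines an isomorphism $(t,s)\mapsto y$ from $W\times\R^{m-1}$ onto $V^2$.

On the space $\mathcal Q$ of the family $D_y=D_t$, define
\[ \Psi=\Big(\Pi\log|u|+\sum_j\beta_j(s_j),\ \Pi\log|w|\Big). \]
This is independent of the scaling of $(u,\bar w)$, and it is continuous by Lemma~\ref{log}. The difference $\Psi-y$ is invariant under \eqref{shift} and under integer shifts of $s$. The part of $\mathcal Q$ over a compact set is compact, so $\Psi-y$ is bounded. By Lemma~\ref{euler}, $\Psi$ has a zero.

At this zero, let $q$ be the product of the functions $q_x$ over those points $x=x_j(s_j\bmod1)$ which lie in the interior. Then $(qu,w,q\mu_t)$ is a solution with periods in $\Lambda$ and degree at most $h+m-1=2p+2m-2$. Lemma~\ref{norm} turns it into a factorization with $c((0))=0$.
\end{proof}

\subsection{Generic multiloops}
Let $\A_1$ be the closure of $\A$ in $W^{1,2}(S)$. Define
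\[ F_g\colon\A_1^2\times\A_1^2\to W^{1,2}(S,\R^2\oplus\C),\qquad F_g(u,w)=\big(|u|^2-1,\ |w|^2-1,\ \det(gu,\bar w)\big). \]
We write $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{Lemma}\label{index}
For smooth $g$, the zeros of $F_g$ are the factorizations of $g$. At a zero of degree $n$, the derivative of $F_g$ is Fredholm of real index $4(n+1-h)$.
\end{Lemma}

\begin{proof}
At a zero, \eqref{eq} holds with $\lambda=w^\top gu\in W^{1,2}$. The sum $\A_1+\bar\A_1$ is closed and has finite codimension. So $\lambda f=\mu\bar f'$, with $\mu$ smooth and $f,f'$ invertible in $\A_1$. By (E2), $fu$ and $f'w$ are smooth. Then $|f|$ and $|f'|$ are smooth on $S$, and hence so are $f,f',u$ and $w$.

The derivative is given pointwise on $S$ by a real linear surjection $\C^4\to\R^4$. Since $gJ=J\bar g$, the kernel of this surjection has the real basis
\[ (iu,0),\qquad(0,iw),\qquad(J\bar u,\lambda^2J\bar w),\qquad(iJ\bar u,-i\lambda^2J\bar w). \]
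The complex determinant of this basis is a nonzero constant times $\lambda^2$. So the derivative is a linear Riemann--Hilbert problem with a totally real boundary condition of Maslov index $4n$. By the Riemann--Roch theorem for bordered surfaces \cite[Theorem~C.1.10]{MS}, its index is $4\chi(\Sigma)+4n$, where $\chi(\Sigma)=1-h$.
\end{proof}

Fix disjoint closed arcs $I_1,I_2\subset S_1$. Choose $\sigma\in C^\infty(S,\SU)$ equal to $1$ outside these arcs, diagonal and noncentral inside $I_1$, and real and noncentral inside $I_2$. It can be chosen arbitrarily close to $1$.

\begin{Lemma}\label{nonan}
If $\gamma$ is real analytic and $(u,w,\lambda)$ is a factorization of $\gamma\sigma$, then neither $[u]$ nor $[w]$ is real analytic on $S_1$.
\end{Lemma}

\begin{proof}
Suppose that $[u]$ has a real analytic lift $\tilde u$ on $S_1$. The function $\det(\gamma\tilde u,\bar w)$ extends holomorphically to one side of $S_1$, and it vanishes on an arc where $\sigma=1$. So it vanishes on $S_1$, and $[\gamma u]=[\bar w]=[\gamma\sigma u]$ there. Thus $u$ is an eigenvector of $\sigma$. Then $[u]$ is a constant coordinate line on $I_1$, and is one of $[1:\pm i]$ on $I_2$. This contradicts analyticity. If $[w]$ is analytic, the same reasoning on the other side of $S_1$ shows that $[u]=[\gamma^{-1}\bar w]$, so $[u]$ is analytic.
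\end{proof}

Let $\mathcal B$ be a separable Hilbert space of real analytic maps $S\to\mathfrak{su}(2)$, continuously and densely included in $C^\infty$. Fix a real analytic multiloop $g_0$. For small $\xi\in\mathcal B$, put $g_\xi=g_0e^\xi\sigma$.

\begin{Lemma}\label{trans}
Let $x_1,\dots,x_k$ be distinct interior points. At every factorization of $g_\xi$, the derivative of
\[ (\xi,u,w)\mapsto\big(F_{g_\xi}(u,w),\ (u(x_i),w(x_i))_{i\le k}\big) \]
is surjective.
\end{Lemma}

\begin{proof}
The range is closed by Lemma~\ref{index}. At each point of $S$, the map $X\mapsto\det(g_\xi Xu,\bar w)$ sends $\mathfrak{su}(2)$ onto $\C$. So variations of $\xi$ alone fill a dense subspace of the summand $W^{1,2}(S,\C)$. It remains to show that $\dot u\mapsto\big(\operatorname{Re}\bar u^\top\dot u,(\dot u(x_i))_i\big)$ has dense range. The argument for $w$ is the same.

Suppose that a functional annihilates this range. Its first component is a real distributional one form $\eta$ on $S$. By complex linearity, $\int_S\eta\,\bar u^\top\dot u=0$ whenever $\dot u$ vanishes at all the $x_i$. Taking $\dot u=fu$, we see that $\eta$ annihilates every $f\in\A$ which vanishes at the $x_i$. Being real, it also annihilates $\bar f$. By Serre duality, $\eta$ is the restriction of a meromorphic differential on $\hS$ without poles on $S$.

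The form $\eta\bar u$ is therefore smooth. By the F.~and M.~Riesz theorem it extends meromorphically to $\Sigma$. So $\eta u$ extends to both sides of $S$, and is real analytic on $S$. Lemma~\ref{nonan} now forces $\eta=0$. The remaining components of the functional vanish because the values $\dot u(x_i)$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
For each degree $n$ consider the following systems of equations.
\begin{enumerate}
\item[(i)] $F_{g_\xi}=0$. The index is $4(n+1-h)$.
\item[(ii)] $F_{g_\xi}=0$ and $c((0))=0$. The index is $e=4(n+1-h)-2$.
\item[(iii)] System (ii) with one of the following added: $a((0))=0$; $d((0))=0$; $u(x)=0$ with $x\ne(0)$; $w(x)=0$. In the last two cases the interior point $x$ is an extra unknown. In each case the index is $e-2$.
\end{enumerate}
By Lemma~\ref{trans} and the Sard--Smale theorem \cite{S}, there is a residual set of small $\xi$ for which all of these systems have surjective derivative at every zero. Their zero sets are then manifolds of the stated dimensions. The resulting multiloops $g_\xi$ are dense as $g_0$ and $\sigma$ vary. Fix one of them.

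The torus $\T^2$ acts freely on the zero set of (i), by changing the phases of $u$ and $w$. If this set is nonempty, then $4(n+1-h)\ge2$, that is, $n\ge h$. So $n(g_\xi)\ge h$, and this is an open condition by Corollary~\ref{lsc}.

By part (a), system (ii) has a zero for some $n\le2p+2m-2$. The manifolds in (iii) have smaller dimension, so their images do not cover the zero set of (ii). A point outside these images is a strict factorization, after adjusting phases. By the implicit function theorem it persists, with the same degree, for all multiloops near $g_\xi$.
\end{proof}

\subsection{Sharpness}
For $m=1$, part (c) follows from parts (a) and (b). In general, by part (a) and Corollary~\ref{lsc}, it suffices to find one $g$ with $n(g)\ge2p+2m-2$. We use a rapidly oscillating loop on $S_m$, whose effect is to make $u$ and $w$ smaller in the interior.

For $z=e^{i\theta}$ put
\[ Y(z)=\mat{\cos\theta}{\cos3\theta}{\cos3\theta}{-\cos\theta}. \]
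Fix $t>0$. By \cite[Theorem~8.1.1]{PS}, $e^{tY}=\Phi^*\Phi$ for a unique smooth map $\Phi$ from the closed disk to ${\rm SL}(2,\C)$ which is holomorphic inside and has $\Phi(0)$ positive definite. We have $\overline{Y(\bar z)}=Y(z)=J^{-1}Y(-z)J$. By uniqueness, $\Phi(0)$ is real and commutes with $J$. Hence $\Phi(0)=1$. Since $Y$ is real, $\bar\Phi\Phi^{-1}$ is unitary on the circle.

For a unit vector $\xi$ let $\psi(z,[\xi])=\log|\Phi(z)\xi|$, and let $\psi_0([\xi])$ be the mean of $\psi$ over $z\in\T$. Since $Y(-z)=-Y(z)$,
\[ \psi(z,[\xi])+\psi(-z,[\xi])=\tfrac12\log\big(1+\varkappa\sinh^2(t\|Y(z)\|)\big),\qquad \varkappa=1-\frac{\langle Y(z)\xi,\xi\rangle^2}{\|Y(z)\|^2}, \]
wherever $Y(z)\ne0$. The matrices $Y(z)$ have no common eigenvector. So $\psi_0$ is positive and increasing in $t$. It tends to $0$ uniformly as $t\to0$, and by Dini's theorem it tends to $\infty$ uniformly as $t\to\infty$.

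Let $\Phi_M=\Phi(\zeta^M)$ on the collar of $S_m$, and $\Phi_M=1$ on the other collars. Put
\[ g_M=\bar\Phi_M\Phi_M^{-1}\in C^\infty(S,\SU),\qquad F_M=1+Q(\Phi_M^{-1}-1). \]
By \eqref{cut}, as $M\to\infty$, $F_M-\Phi_M^{-1}\to0$ uniformly on $S$, and $F_M\to1$ at interior points.

\begin{Lemma}\label{osc}
Suppose that $(u_M,w_M,\lambda_M)$ is a $\delta_M$-factorization of $g_M$ of degree at most $N$, where $M\to\infty$ and $\delta_M\to0$. Along a subsequence, $\log|F_Mu_M|$ and $\log|F_Mw_M|$ converge weakly on $S$ to a smooth function $\phi$ with
\[ \phi=0\ \text{ on }S_j\ (j<m),\qquad-\max\psi_0\le\phi\le-\min\psi_0\ \text{ on }S_m. \]
Moreover the constant multiloop $1$ has a solution $(u,w,\lambda)$ of degree at most $N$ with $|u|=|w|=e^\phi$ on $S$.
\end{Lemma}

\begin{proof}
Put $u'_M=F_Mu_M$ and $w'_M=F_Mw_M$. Uniformly on $S$,
\[ u'_M-\lambda_M\bar w'_M=\bar\Phi_M^{-1}(g_Mu_M-\lambda_M\bar w_M)+o(1)=o(1). \]
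Lemma~\ref{compact} gives a solution for $1$, with $[u'_M]\to[u]$ almost everywhere. Since $|\Phi_Mu'_M|\to1$ uniformly, on $S_m$ we have
\[ \log|u'_M|=-\psi(\zeta^M,[u'_M])+o(1). \]
By bounded convergence and the Riemann--Lebesgue lemma, this tends weakly to $\phi=-\psi_0([u])$. On the other circles the limit is zero. The functions $\log|w'_M|$ have the same limit. Both periods of the solution are therefore congruent to $\Pi\phi$, and Lemma~\ref{norm} applies.
\end{proof}

\begin{Lemma}\label{ineq}
If $(u,w,\lambda)$ is a solution for $1$ with $|u|=|w|=e^\phi$ on $S$, then $\deg_j\lambda\ge2\lceil\Pi_j\phi\rceil$ for each $j$.
\end{Lemma}

\begin{proof}
For a unit vector $\xi$ put $f=\xi^\top u$ and $f'=\bar\xi^\top w$. Then $f=\lambda\bar f'$ and $|f|=|f'|$ on $S$. For almost every $\xi$ these functions have no zeros on $S$, and \eqref{wind} gives
\[ \deg_j\lambda=\deg_jf+\deg_jf'\ge2\lceil\Pi_j\log|f|\rceil. \]
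The average of $\log|f|$ over $\xi$ is $\phi$ plus a constant. So we can choose such a $\xi$ with $\Pi_j\log|f|\ge\Pi_j\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Assume that $m\ge2$. We first show that $n(g_M)\ge2m-2$ on any $\Sigma$, if $t$ is small and $M$ is large. This settles the case $p=0$.

Choose $t$ so small that $|\phi|\le\max\psi_0$ implies $|\Pi_m\phi|<1$. If $n(g_M)\le2m-3$ for infinitely many $M$, we obtain $\phi$ and $(u,w,\lambda)$ as in Lemma~\ref{osc}, with $\deg\lambda\le2m-3$. The function $\Hm\phi$ is negative in the interior and vanishes on $S_j$ for $j<m$. Hopf's lemma gives $\Pi_j\phi>0$ for these $j$. By Lemma~\ref{ineq}, $\deg_j\lambda\ge2$ for $j<m$, and $\deg_m\lambda\ge0$. This is a contradiction.

Now let $p$ be arbitrary, and put $N=2p+2m-3$. Start with a surface $\Sigma'$ of genus $p$ with a single boundary circle, which we call $S_m$. Choose disjoint coordinate disks $|z_j|\le1$ in its interior, with centers $x_j$, for $1\le j<m$. Choose $t$ with $\psi_0\ge\log3$.

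There exist $M$ and $\delta>0$ such that every $\delta$-factorization of $g_M$ on $\Sigma'$ of degree at most $N$ satisfies
\begin{equation}\label{small}
|u(x_j)|\le\tfrac12,\qquad|w(x_j)|\le\tfrac12\qquad(1\le j<m).
\end{equation}
Otherwise we could apply Lemma~\ref{osc} to a sequence of $1/M$-factorizations violating \eqref{small}. Subharmonicity would give $\limsup\log|F_Mu_M(x_j)|\le\Hm\phi(x_j)\le-\log3$, and likewise for $w_M$. This is impossible since $F_M(x_j)\to1$.

By part (b) there is $g'$ close to $g_M$ with $n(g')\ge2p$. Using Corollary~\ref{lsc}, choose $\delta'>0$ so that every $\delta'$-factorization of $g'$ of degree at most $N$ has degree at least $2p$ and satisfies \eqref{small}.

Let $\Sigma$ be $\Sigma'$ with the disks $|z_j|<\epsilon$ removed. Let $g=g'$ on $S_m$, and $g=1$ on the new circles $S_j$. Suppose that $g$ has a factorization $(u,w,\lambda)$ of degree at most $N$. By the maximum principle, $|u|,|w|\le1$ on $\Sigma$. On $\epsilon\le|z_j|\le1$ expand
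\[ u=\sum_kU_k(\epsilon/z_j)^k,\qquad w=\sum_kW_k(\epsilon/z_j)^k. \]
Then $\sum|U_k|^2=\sum|W_k|^2=1$, and $|U_{-k}|,|W_{-k}|\le\epsilon^k$ for $k\ge1$ by Cauchy's estimate. On $S_j$ we have $\lambda=w^\top u$ and $\lambda^{-1}d\lambda=\bar u^\top du+\bar w^\top dw$. As in the Fourier formula for the degree in \cite{BN}, this gives
\begin{equation}\label{four}
\deg_j\lambda=\sum_kk\big(|U_k|^2+|W_k|^2\big)\ge2-|U_0|^2-|W_0|^2-O(\epsilon^2).
\end{equation}
For small $\epsilon$ it follows that $\deg_j\lambda\ge0$ for $j<m$. Hence $\deg_m\lambda\le N$.

The parts of these expansions with $k\ge1$ are $O(\epsilon)$ on $\frac12\le|z_j|\le1$. Cut them off in this annulus, subtract them, and correct by $\bar\partial^{-1}$ on $\Sigma'$. We obtain $u',w'$ holomorphic on $\Sigma'$, which differ from $u,w$ by $O(\epsilon)$ on $S_m$, and which satisfy $u'(x_j)=U_0+O(\epsilon)$ and $w'(x_j)=W_0+O(\epsilon)$. All the implied constants are independent of the factorization.

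For small $\epsilon$, then, $(u',w',\lambda|_{S_m})$ is a $\delta'$-factorization of $g'$ of degree at most $N$. So $\deg_m\lambda\ge2p$. Also \eqref{small} and \eqref{four} give $\deg_j\lambda\ge\frac32-O(\epsilon)$, hence $\deg_j\lambda\ge2$, for $j<m$. The total degree exceeds $N$, which is a contradiction.
\end{proof}

\section{Spin Toeplitz operators}\label{s5}

For a smooth function $f$ let $C(f)\colon H_+\to H_-$ be the Hankel operator, which is Hilbert--Schmidt \cite[Section~5]{BP}. The first step below is the spin version of a calculation in \cite{P}.

\begin{proof}[Proof of Theorem \ref{det}]
Define maps from $H_+\otimes\C^2$ to the $\C^2$ valued spinors on $S$ by
\[ \iota_1(\phi,\psi)=\big(\phi,\ \psi+C(X_1)\phi\big),\qquad\iota_2(\phi,\psi)=\big(\phi+C(X_2)\psi,\ \psi\big). \]
By \eqref{tri}, the range of $\iota_i$ is $k_i(H_+\otimes\C^2)$. The operator $\Delta_i=\iota_i^*\iota_i\ge1$ differs from $1$ by a trace class operator. Multiplication by $k_i$ is isometric, so on $H_+\otimes\C^2$ it equals $\iota_i\Delta_i^{-1/2}U_i$ with $U_i$ unitary. Therefore
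\[ A(k_i)=\Delta_i^{-1/2}U_i,\qquad A(g)=U_1^*\Delta_1^{-1/2}\mathcal M\,\Delta_2^{-1/2}U_2, \]
where
\[ \mathcal M=\iota_1^*\diag(\lambda,\bar\lambda)\iota_2=\mat{T}{\Theta}{0}{T^*},\qquad T=\dot A(\lambda). \]
The operator $\Theta$ is trace class, being a sum of products of two Hankel operators, and
\begin{equation}\label{theta}
\langle\Theta\psi,\psi'\rangle=\langle C(X_2)\psi,\bar\lambda\psi'\rangle+\langle\bar\lambda\psi,C(X_1)\psi'\rangle.
\end{equation}
Now $\mathcal M$ has index zero, and $A(k^{-1})=A(k)^*$ for unitary $k$. It follows that
\[ \det\big(A(g)A(g^{-1})\big)=\det\big(A(k_1)A(k_1^{-1})\big)\det(\mathcal M\mathcal M^*)\det\big(A(k_2)A(k_2^{-1})\big), \]
where both sides vanish if $\mathcal M$ is not invertible.

If $T$ has a kernel, then $\det(\mathcal M\mathcal M^*)$ and $\det(T^*T)$ both vanish, and we are done. Otherwise put $\mathcal N=\ker T^*$. For $\psi\in\mathcal N$ we have $\bar\lambda\psi\in H_-$. So by \eqref{theta} the compression of $\Theta$ to $\mathcal N$ is $\mathcal R$. The polar decomposition of $T$ identifies $\mathcal N^\perp$ with $H_+$. Split the domain of $\mathcal M$ as $H_+\oplus(\mathcal N\oplus\mathcal N^\perp)$ and its target as $(\mathcal N^\perp\oplus\mathcal N)\oplus H_+$. Then $\mathcal M$ becomes block upper triangular, with diagonal entries $|T|$, $\mathcal R$, $|T|$ and trace class entries above the diagonal. Hence
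\[ \det(\mathcal M\mathcal M^*)=\det(T^*T)^2\,|\det\mathcal R|^2. \]

Finally, $\ker T$ is the space of sections of $\kappa^{1/2}\otimes E(\lambda)$, where $\kappa^{1/2}$ is the spin bundle of $\hS$. This line bundle has degree $h-1-\deg\lambda$. If $\deg\lambda\ge h$, then $T$ is injective, and $\dim\mathcal N=\deg\lambda$ by Riemann--Roch.
\end{proof}

\section{The image of $LK$}\label{s6}

We assume that $K\subset{\rm U}(r)$. The idea is to realize any element of $G$ as the middle Birkhoff factor of a unitary loop in an auxiliary variable $z$, and then to make $z$ oscillate rapidly along $S$.

Let $\Omega$ be a compact manifold, possibly with boundary. Call a smooth map $\gamma\colon\Omega\to G$ \emph{admissible} if there is an identity
\[ k(y,z)=\gamma_-(y,z)\,\gamma(y)\,\gamma_+(y,z),\qquad y\in\Omega,\quad z\in\T, \]
of the following kind. The function $k$ is a $K$ valued Laurent polynomial in $z$. Each $\gamma_\pm$ is a finite product of factors $\exp\xi$, where $\xi$ is a $\mathfrak g$ valued polynomial in $z^{\pm1}$ without constant term. All coefficients are smooth in $y$.

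\begin{Lemma}\label{adm}
Every smooth map $\Omega\to G$ is admissible.
\end{Lemma}

\begin{proof}
Maps into $K$ are admissible. So are products of admissible maps. Indeed, suppose that $k=\gamma_-\gamma\gamma_+$ and $k'=\gamma'_-\gamma'\gamma'_+$. Then
\[ k(z)k'(z^M)=\big[k\,\gamma'_-(z^M)\,k^{-1}\big]\gamma_-\cdot\gamma\gamma'\cdot\big[\gamma'^{-1}\gamma_+\gamma'\big]\gamma'_+(z^M). \]
Since $\operatorname{Ad}k$ is a Laurent polynomial, the first bracket has the required form for large $M$.

For a smooth function $\phi>0$ put $s=(e^{2\phi}-1)^{1/2}$. The basic root subgroup identity (see \cite{P}) is
\[ e^{-\phi}\mat{1}{s/z}{-sz}{1}=\mat{1}{s/z}{0}{1}\mat{e^\phi}{0}{0}{e^{-\phi}}\mat{1}{0}{-sz}{1}, \]
and its left-hand side lies in $\SU$. So $\exp(\phi H)$ is admissible whenever $H$ is the image of $\diag(1,-1)$ under the complexified derivative of a homomorphism $\SU\to K$. The set of such $H$ is closed under negation. Writing $\exp(\phi H)=\exp((\phi+C)H)\exp(-CH)$ with $C$ large removes the condition $\phi>0$.

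Because $K$ is semisimple, these elements span $i\mathfrak k$. Choose a basis $H_j$ among them. The map $(k,\phi)\mapsto k\prod_j\exp(\phi_jH_j)$ is a local diffeomorphism onto a neighborhood of $1\in G$. So all maps uniformly close to $1$ are admissible. A general map has a polar decomposition $k\exp P=k\,(\exp(P/N))^N$, and we take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LK}]
Let $\mathfrak a_+=\A_1\otimes\mathfrak g$ and $\mathfrak a_-=\bar\A_1\otimes\mathfrak g$. By (E2), the operator
\[ (\xi_-,\xi_+)\mapsto\operatorname{Ad}(g^{-1})\xi_-+\xi_+ \]
from $\mathfrak a_-\oplus\mathfrak a_+$ to $W^{1,2}(S,\mathfrak g)$ is Fredholm. Let $\mathfrak m$ be a closed complement to its kernel. Let $Z$ be a complement to its range, consisting of trigonometric polynomials. By the inverse function theorem,
\[ (\xi,t)\mapsto e^{\xi_-}ge^te^{\xi_+},\qquad\xi\in\mathfrak m,\quad t\in Z, \]
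is a chart around $g$ in $W^{1,2}(S,G)$. Let $\pi$ denote the coordinate $t$, and fix a small closed ball $B\subset Z$ around $0$.

Apply Lemma~\ref{adm} to $ge^t$ on $\Omega=B\times S$, and substitute $z=\zeta^M$. This gives $K$ valued multiloops
\[ k_{t,M}=\gamma_-\,ge^t\,\gamma_+. \]
The exponents in $\gamma_+$ are finite sums of terms $f\zeta^{jM}$, with $j\ge1$ and $f$ smooth on $B\times S$. Let $f_M$ be the Fourier truncation of $f$ to the modes of absolute value at most $M/2$. Replace each term by $Q(f_M\zeta^{jM})\in\mathfrak a_+$. By \eqref{cut}, the change is $O(M^{-l})$ in $C^1(S)$ for every $l$, uniformly in $t$. This turns $\gamma_+$ into a holomorphic map $\tilde\gamma_+\colon\Sigma\to G$ which depends continuously on $t$.

The exponents are bounded on $S$, and their derivatives are $O(M)$. Hence $\gamma_+\tilde\gamma_+^{-1}\to1$ in $C^1(S)$. In the same way we obtain $\tilde\gamma_-$ on $\Sigma^*$ with $\tilde\gamma_-^{-1}\gamma_-\to1$. Therefore
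\[ t\mapsto\pi\big(\tilde\gamma_-^{-1}k_{t,M}\tilde\gamma_+^{-1}\big) \]
is a continuous map on $B$ which tends uniformly to the identity as $M\to\infty$. By Brouwer's theorem it has a zero when $M$ is large. At this zero $\tilde\gamma_-^{-1}k_{t,M}\tilde\gamma_+^{-1}=e^{\xi_-}ge^{\xi_+}$. Thus $g=g_-kg_+$, where $k=k_{t,M}$ and the $g_\pm$ are holomorphic with $W^{1,2}$ boundary values.

The equation $g\,g_+^{-1}k^{-1}=g_-$ is a linear Riemann--Hilbert problem for the pair $(g_+^{-1},g_-)$ with smooth coefficients. So $g_\pm$ are smooth by (E2). If $g$ is real analytic, then every step of Lemma~\ref{adm} preserves analyticity. So $k$ is real analytic, and the same equation continues $g_\pm$ across $S$. The last assertion of the theorem follows because a holomorphic $G$ bundle is trivial on neighborhoods of $\Sigma$ and of $\Sigma^*$.
\end{proof}

\end{document}
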